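# Quasi-compactness of Markov kernels under drift conditions, without duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guibourg, Hervé and Ledoux proved that drift and minorization conditions make a Markov kernel quasi-compact on a weighted supremum space, with an explicit bound on the essential spectral radius. Their proof uses a Krein–Rutman theorem on the dual space. We derive the same bound, under the same hypotheses, from one pointwise inequality. We also prove their second quasi-compactness theorem by a single cutoff, without duality or Hennion's theorem. A truncation argument shows that the bound in the second theorem is always an equality, a question they left open.

## 1. Statements

Let $P$ be a Markov kernel on a measurable space $(\mathbb X,\mathcal X)$. Let $V:\mathbb X\to[1,\infty)$ be measurable, with $PV/V$ bounded. Write $\mathcal B_V$ for the Banach space of measurable functions $f:\mathbb X\to\mathbb C$ with
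$$\|f\|_V=\sup |f|/V<\infty .$$
Write $\mathcal B_0$ for the bounded measurable functions with the supremum norm. The operator norm on $\mathcal B_V$ is denoted by $\|\cdot\|$.

As in [1, §2], the essential spectral radius is
$$r_{\rm ess}(P)=\lim_{n\to\infty}\|P^n\|_e^{1/n},\qquad \|L\|_e=\inf\{\|L-K\|: K\text{ compact on }\mathcal B_V\}. \tag{1}$$
The operator $P$ is *quasi-compact* if $r_{\rm ess}(P)$ is smaller than the spectral radius $r(P)$. It is classical that (1) is the infimum of the radii outside which the spectrum consists of finitely many eigenvalues of finite algebraic multiplicity [13].

The main theorem is the following [1, Theorem 1].

**Theorem A.** *Let $S\in\mathcal X$, $\varrho\in(0,1)$ and $M\in(0,\infty)$, and let $\nu$ be a nonzero positive measure. Assume*
$$PV\le \varrho V+M1_S, \tag{D}$$
$$P(x,A)\ge \nu(A)1_S(x)\qquad(x\in\mathbb X,\ A\in\mathcal X). \tag{S}$$
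*Put $\alpha=\nu(\mathbb X)$ and $\tau=\max(0,M-\nu(V))$. Then $P$ is power-bounded and quasi-compact on $\mathcal B_V$, and*
$$r_{\rm ess}(P)\le\kappa:=\frac{\varrho\alpha+\tau}{\alpha+\tau}<1 .$$

The second theorem uses the weak drift condition
$$P^NV\le\delta^NV+d\quad\text{for some }N\ge1,\ \delta\in(0,1),\ d\in(0,\infty). \tag{WD}$$
Let $\delta_V(P)$ be the infimum of the numbers $\delta$ for which (WD) holds with some $N$ and $d$.

**Theorem B.** *Assume (WD), and assume that $P^\ell:\mathcal B_0\to\mathcal B_V$ is compact for some $\ell\ge1$. Then $P$ is power-bounded and quasi-compact on $\mathcal B_V$, and*
$$r_{\rm ess}(P)=\delta_V(P).$$

With $\le$ in place of $=$, this is [1, Theorem 2]. Neither theorem assumes irreducibility, aperiodicity, a topology, or a countably generated $\sigma$-field.

## 2. Previous proofs and what is new

### Theorem A

Quasi-compactness under (D) and (S) is due to Hennion [3], with a less explicit bound. The bound $\kappa$ comes from [1]; see also [4, §5].

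The simplest earlier proof of the full statement that I know is the one in [1]. It subtracts the minorization from $P$ and constructs a positive eigenfunctional of the residual kernel at its spectral radius. It then evaluates the drift inequality on that functional. The existence of the functional is a Krein–Rutman-type theorem, proved in an appendix of [1] using the Banach–Steinhaus and Banach–Alaoglu theorems.

The later finite-rank approach of Hervé and Ledoux [6] also uses the dual Krein–Rutman theorem. In [7] they make the residual kernel contract by replacing $V$ with a power $V^s$, $0<s\le1$. In general this changes both the Banach space and the bound.

**The proof here removes the eigenfunctional.** We check directly that the residual kernel contracts the equivalent weight $\alpha V+\tau$ by the factor $\kappa$. No existence theorem is used. The proof also gives an explicit estimate at every time: $P^n$ lies within $(1+\tau/\alpha)\kappa^n$ of an operator of rank at most $n$.

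The ingredients have precedents. The residual kernel is classical [14], and the two relations (3) below are also used in [1]. Tuning an equivalent weight $1+\beta V$ is the idea of Hairer and Mattingly's proof of Harris' theorem [9], where the small set must be a sufficiently large sublevel set of $V$. As I recall it, Hervé and Ledoux [8] add a constant to a Lyapunov function to cancel $1_S$ in the residual drift, in order to bound solutions of Poisson's equation. The contribution here is to observe that this cancellation alone proves Theorem A with its exact constant.

### Theorem B

The upper bound is proved in [1] by passing to the dual Banach lattice and establishing a Doeblin–Fortet inequality there. The proof then applies Schauder's theorem on compact adjoints and Hennion's quasi-compactness theorem [2].

**The proof here writes down the compact approximation directly.** Cutoffs are standard in related criteria, such as those of Ferré, Rousset and Stoltz [10] and Villemonais [11]. Here a single cutoff, placed between two powers of $P$, is enough.

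Equality under the hypotheses of Theorem B is stated as open in the introduction of [1]. It is obtained there under additional topological assumptions, using Wu's work [12]; see also [5]. We prove it in general by monotone convergence.

The missing lower bound can also be extracted from Hennion's [3, Theorem III.2(ii)], applied to the kernel $V(x)^{-1}P(x,dy)V(y)$ and the sets $\{V>t\}$. That route uses spectral projections and the Vitali–Hahn–Saks theorem. For the lower bound I therefore claim only the direct proof.

## 3. Power-boundedness

A nonnegative kernel $Q$ satisfies $|Qf|\le\|f\|_V\,QV$, so $\|Q\|=\sup QV/V$.

Condition (D) implies (WD) with $N=1$. Since $P1=1$, iterating (WD) gives
$$P^{kN}V\le\delta^{kN}V+b\qquad(k\ge0),\qquad b=\frac{d}{1-\delta^N}. \tag{2}$$
Hence $\|P^{kN+j}\|\le(1+b)\|P^j\|$ for $0\le j<N$. In both theorems, therefore, $P$ is power-bounded, and $P1=1$ gives $r(P)=1$. It remains to estimate $r_{\rm ess}(P)$.

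## 4. Proof of Theorem A

The set $S$ is nonempty, since otherwise $1\le P^nV\le\varrho^nV$ for all $n$. Taking $x\in S$ gives $\nu(V)\le PV(x)<\infty$. Thus $Tf=\nu(f)1_S$ is a bounded operator of rank one on $\mathcal B_V$.

By (S), $R=P-T$ is a nonnegative kernel. By (D) and $P1=1$,
$$RV\le\varrho V+\tau1_S,\qquad R1=1-\alpha1_S. \tag{3}$$
Put $W=\alpha V+\tau$. Multiply the first relation by $\alpha$, multiply the second by $\tau$, and add. The indicators cancel, leaving
$$\boxed{\,RW\le\varrho\alpha V+\tau\le\kappa W.\,} \tag{4}$$
The last inequality holds because $V\ge1$ and the ratio $(\varrho\alpha v+\tau)/(\alpha v+\tau)$ is nonincreasing in $v$, with value $\kappa$ at $v=1$.

Iterating (4) gives
$$\alpha R^nV\le R^nW\le\kappa^nW\le(\alpha+\tau)\kappa^nV .$$
The operator $P^n-R^n=\sum_{j=0}^{n-1}P^jTR^{n-1-j}$ has rank at most $n$. Consequently
$$\|P^n\|_e\le\|R^n\|\le(1+\tau/\alpha)\,\kappa^n. \tag{5}$$
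Taking $n$-th roots gives $r_{\rm ess}(P)\le\kappa<1=r(P)$. ∎

## 5. Proof of Theorem B

**Upper bound.** Take any $N,\delta,d$ satisfying (WD). For $t\ge1$, let $\chi_t$ be multiplication by $1_{\{V\le t\}}$. It maps $\mathcal B_V$ boundedly into $\mathcal B_0$, so $P^\ell\chi_tP^{kN}$ is compact on $\mathcal B_V$.

On $\{V>t\}$, inequality (2) gives $P^{kN}V\le(\delta^{kN}+b/t)V$. Therefore
$$\|P^{\ell+kN}\|_e\le\|P^\ell(I-\chi_t)P^{kN}\|\le\|P^\ell\|\,(\delta^{kN}+b/t).$$
Let $t\to\infty$, take $(\ell+kN)$-th roots, and let $k\to\infty$. This gives $r_{\rm ess}(P)\le\delta$. Hence $r_{\rm ess}(P)\le\delta_V(P)<1$, which completes the proof of [1, Theorem 2].

**Lower bound.** Let $r_{\rm ess}(P)<r<1$. By (1), there are $n\ge1$ and a compact operator $K$ such that
$$\varepsilon:=r^n-\|P^n-K\|>0 .$$
The functions $V_j=\min(V,j)$, $j\ge1$, lie in the unit ball of $\mathcal B_V$, so $(KV_j)$ has a Cauchy subsequence. Thus there is an index $i$ such that $\|K(V_j-V_i)\|_V\le\varepsilon$ for infinitely many $j>i$.

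For these $j$, since $0\le V_j-V_i\le V$, we have $\|P^n(V_j-V_i)\|_V\le r^n$. It follows that
$$P^nV_j\le r^nV+P^nV_i\le r^nV+i .$$
Monotone convergence gives $P^nV\le r^nV+i$, so $\delta_V(P)\le r$. Now let $r$ decrease to $r_{\rm ess}(P)$. ∎

The lower bound did not use the compactness of $P^\ell$. It shows that every Markov kernel bounded on $\mathcal B_V$ with $r_{\rm ess}(P)<1$ satisfies (WD), with $\delta_V(P)\le r_{\rm ess}(P)$.

## 6. Remark on the spectral form of Theorem A

The proofs are complete. The proof in [1] also uses the classical equivalence between (1) and the spectral description of quasi-compactness. For Theorem A, that description can be read directly from (5), as follows.

For $|z|>\kappa$, put
$$G(z)=(z-R)^{-1}=\sum_{n\ge0}z^{-n-1}R^n,\qquad \varphi(z)=1-\nu(G(z)1_S).$$
The function $\varphi$ is holomorphic and tends to $1$ at infinity. For each $r_0\in(\kappa,1)$, it therefore has finitely many zeros in $\{|z|\ge r_0\}$.

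The equation $(z-P)u=f$ is equivalent to $u=G(z)f+\nu(u)G(z)1_S$. When $\varphi(z)\ne0$, applying $\nu$ determines $\nu(u)$ and gives
$$(z-P)^{-1}f=G(z)f+\frac{\nu(G(z)f)}{\varphi(z)}\,G(z)1_S .$$
At a zero $\lambda$ of order $m$, the residue of this resolvent is the Riesz projection at $\lambda$. Its range lies in the span of the vectors $G^{(j)}(\lambda)1_S$, $0\le j<m$, so it has finite rank.

Thus $\mathcal B_V$ is the direct sum of finitely many finite-dimensional generalized eigenspaces, with eigenvalues of modulus at least $r_0$, and a closed invariant subspace on which $P$ has spectral radius less than $r_0$. This is the decomposition in [1, Definition 1].

## References

1. D. Guibourg, L. Hervé, J. Ledoux, *Quasi-compactness of Markov kernels on weighted-supremum spaces and geometrical ergodicity*, arXiv:1110.3240.
2. H. Hennion, *Sur un théorème spectral et son application aux noyaux lipchitziens*, Proc. Amer. Math. Soc. 118 (1993), 627–634.
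3. H. Hennion, *Quasi-compactness and absolutely continuous kernels, applications to Markov chains*, arXiv:math/0606680.
4. L. Hervé, J. Ledoux, *Approximating Markov chains and V-geometric ergodicity via weak perturbation theory*, arXiv:1309.2857.
5. L. Hervé, J. Ledoux, *Spectral analysis of Markov kernels and application to the convergence rate of discrete random walks*, arXiv:1312.1656.
6. L. Hervé, J. Ledoux, *V-geometrical ergodicity of Markov kernels via finite-rank approximations*, Electron. Commun. Probab. 25 (2020), no. 23.
7. L. Hervé, J. Ledoux, *Explicit bounds for spectral theory of geometrically ergodic Markov kernels and applications*, hal-03819315.
8. L. Hervé, J. Ledoux, *Computable bounds for solutions to Poisson's equation and perturbation of Markov kernels* (cited from memory).
9. M. Hairer, J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, arXiv:0810.2777.
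10. G. Ferré, M. Rousset, G. Stoltz, *More on the long time stability of Feynman–Kac semigroups*, arXiv:1807.00390.
11. D. Villemonais, *Quasi-compactness for dominated kernels with application to quasi-stationary distribution theory*, arXiv:2510.19573.
12. L. Wu, *Essential spectral radius for Markov semigroups (I): discrete time case*, Probab. Theory Related Fields 128 (2004), 255–321.
13. R. D. Nussbaum, *The radius of the essential spectrum*, Duke Math. J. 37 (1970), 473–478.
14. E. Nummelin, *General Irreducible Markov Chains and Non-Negative Operators*, Cambridge University Press, 1984.
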